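# Diverse spanning trees from the greedy algorithm alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanaka, Kobayashi, Kurita and Otachi proved that one can find, in polynomial time, $r$ spanning trees of a graph (or $r$ bases of a matroid) that maximize the sum of their pairwise Hamming distances. Their proof is a reduction to weighted matroid union. We give a direct proof of about a page, starting from the matroid axioms. Each tree is Kruskal's tree for its own weight function, and a single loop lowers any edge weight that exceeds the number of trees using that edge. A short supplement recovers the running-time bounds stated in the original paper.

## 1. The theorem and earlier proofs

Let $M$ be a matroid of rank $R\ge1$ on a set $E$ of $m$ elements, given by a polynomial-time independence oracle. For bases $B_1,\dots,B_r$, not necessarily distinct, let

$$d_{\rm sum}(B_1,\dots,B_r)=\sum_{i<j}\bigl(|B_i\setminus B_j|+|B_j\setminus B_i|\bigr).$$

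**Theorem 1** (Hanaka, Kobayashi, Kurita and Otachi [1, Theorems 1 and 3]). *Given $M$ and $r$, one can deterministically find $r$ bases maximizing $d_{\rm sum}$ in time polynomial in $m$ and $r$. In particular, this holds for the spanning trees of a connected graph.*

Applied to a truncated graphic matroid, the theorem also covers forests with a prescribed number of edges [1, Corollary 1].

**Earlier proofs.** The proof in [1] replaces each element by $r$ parallel copies of weights $0,\dots,r-1$. It then calls the weighted matroid union algorithm to find $r$ disjoint bases of minimum total weight. The reduction is short, and the difficulty lies in the subroutine.

The theorem also follows from earlier work on convex costs:

- Werneck, Setubal and da Conceição [2] treated spanning trees with congestion penalties.
- Ackermann, Röglin and Vöcking [3] treated matroid congestion games, and Levin and Onn [4] treated shifted matroid optimization.
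- Other derivations use polymatroid optimization followed by decomposition [5], M-convex sets with a matroid intersection subroutine [6], or valuated matroid intersection [7].

These subroutines have themselves been simplified. There are push–relabel algorithms for matroid union [8, 9] and auction algorithms for matroid intersection [10–13]. The simplest complete route I can assemble from the literature encodes the parallel-copy problem as a weighted intersection of two auxiliary matroids. It then runs an auction such as that of Huang and Kobayashi [13], with an error small enough to force exactness. That auction maintains a common independent set through circuit exchanges and is analysed by weight splitting.

**What is new.** The contribution is the algorithm and proof in Section 2. They use no reduction, auxiliary matroid, exchange graph, augmenting path or duality theorem. The state of the algorithm is a table of numbers, and its invariant is a pair of numerical inequalities. Matroids enter only through two textbook facts about the greedy algorithm, both proved below. I make no claim to the fastest algorithm: for graphs, the method of Roskind and Tarjan [14] applied to the parallel copies is faster.

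**Borrowed ideas.** Individual prices that move in one direction, and the "gross substitutes" property in Lemma 2(b), go back to Kelso and Crawford [15]. Obtaining exact optimality from a small price error and integrality follows Bertsekas [16]. Keeping weight functions in step by adjusting them in turn appears, for two matroids, in [10–12]. Here we tie $r$ such functions directly to the number of bases using each element.

## 2. The proof

We write $w(B)=\sum_{e\in B}w(e)$ and $B+e=B\cup\{e\}$.

The *load* $x(e)$ of an element $e$ is the number of indices $i$ with $e\in B_i$. Put

$$\Phi(x)=\sum_{e\in E}\binom{x(e)}2=\sum_{i<j}|B_i\cap B_j|.$$

Every base has $R$ elements, so $d_{\rm sum}=r(r-1)R-2\Phi(x)$. Our task is therefore to minimize the integer $\Phi(x)$.

### Two facts about the greedy algorithm

Fix a numbering of $E$. Given weights $w:E\to\mathbb R$, the greedy algorithm scans $E$ by increasing weight, breaking ties by the numbering. It keeps each element whose addition preserves independence. Call the resulting base $G(w)$. For a graph, this is Kruskal's tree.

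**Lemma 2** (standard).

*(a) For every base $A$ and every $k\le R$, the $k$-th smallest weight in $G(w)$ is at most the $k$-th smallest weight in $A$. In particular, $G(w)$ has minimum weight.*

*(b) If the weight of one element $e$ is lowered, no element other than $e$ can enter the greedy base.*

*Proof.* By the augmentation axiom, all maximal independent subsets of a set have the same size, its rank. For every prefix $S$ of the scanning order, $G(w)\cap S$ is a maximal independent subset of $S$. Hence $|G(w)\cap S|\ge|A\cap S|$. So the $k$-th element of $G(w)$ is scanned no later than the $k$-th element of $A$, which gives (a).

For (b), let $f\ne e$ be rejected under the old weights. Then $I+f$ is dependent for some independent set $I$ of elements preceding $f$. Lowering $w(e)$ removes no predecessor of $f$, so the new set $S$ of predecessors still contains $I$. Extend $I$ to a maximal independent subset of $S$. This subset is also maximal in $S+f$. Thus $S$ and $S+f$ have the same rank, and $f$ is rejected again. ∎

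### The algorithm

Let $N=rR+1$ and $\varepsilon=1/N$. We keep $r$ weight functions $w_1,\dots,w_r$. At all times $B_i$ denotes $G(w_i)$, and $x$ denotes the load vector of $B_1,\dots,B_r$.

> 1. Set $w_i(e)=r-1$ for all $i$ and $e$.
> 2. While some element $e$ has $\max_i w_i(e)>x(e)$, lower one largest value among $w_1(e),\dots,w_r(e)$ by $\varepsilon$.
> 3. Output $B_1,\dots,B_r$.

With a single shared weight function, a load could jump from $0$ to $r$. With separate ones, each step changes at most one base.

### Proof of Theorem 1

**Termination.** All weights are multiples of $\varepsilon$, and only positive weights are lowered. So they stay in $[0,r-1]$, and there are at most $r(r-1)mN$ steps. Each step needs one run of the greedy algorithm, so the time is polynomial.

**Invariant.** For all $i$, $j$ and $e$,

$$|w_i(e)-w_j(e)|\le\varepsilon\qquad\text{and}\qquad w_i(e)\ge x(e)-1.\tag{1}$$

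Both inequalities hold initially. The first is preserved because we always lower a largest weight.

For the second, consider a step at $e$. Every other element keeps its weights, and by Lemma 2(b) its load does not increase. Before the step, the largest weight $W$ of $e$ is at least $x(e)+\varepsilon$, since $W>x(e)$ and both are multiples of $\varepsilon$. After the step, every weight of $e$ is at least $W-\varepsilon$, and hence at least the old load of $e$. That load grows by at most one, since at most one base changes. This proves (1).

**Optimality.** At termination put $p(e)=\min_i w_i(e)$. By (1) and the stopping rule,

$$p\le w_i\le p+\varepsilon\qquad\text{and}\qquad x-1\le p\le x.\tag{2}$$

Let $A_1,\dots,A_r$ be any bases, with load vector $y$. By (2) and Lemma 2(a),

$$p(B_i)\le w_i(B_i)\le w_i(A_i)\le p(A_i)+R\varepsilon.\tag{3}$$

For integers $a,b\ge0$ and real $c\in[a-1,a]$, we have

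$$\binom b2-\binom a2=\frac{a+b-1}{2}\,(b-a)\ \ge\ c\,(b-a),$$

because the fraction is at least $a$ when $b>a$ and at most $a-1$ when $b<a$. Apply this with $a=x(e)$, $b=y(e)$ and $c=p(e)$. Summing over $e$ and using (3) gives

$$\Phi(y)-\Phi(x)\ \ge\ \sum_e p(e)\bigl(y(e)-x(e)\bigr)=\sum_i\bigl(p(A_i)-p(B_i)\bigr)\ \ge\ -rR\varepsilon\ >\ -1.$$

The left side is an integer, so $\Phi(y)\ge\Phi(x)$. ∎

## 3. Supplement: the explicit time bounds

Theorem 1 is now proved. The paper [1] also states two explicit running times:

- $O((rn)^{2.5}m)$ for a graph with $n$ vertices and $m$ edges;
- $O((rR)^{1.5}\,r\,mQ)$ for a matroid, where $Q$ bounds the time of an oracle query.

Our algorithm meets both bounds once we use a larger step. We count the time to write down a query as part of $Q$, so $Q\ge R$.

**Theorem 3.** *The algorithm is correct for every integer $N>R$. Its output minimizes $\sum_e\varphi(x(e))$ simultaneously for all convex $\varphi:\mathbb Z\to\mathbb R$. With $N=R+1$, it can be implemented in time $O(r^2n^2m)$ for graphs and $O(r^2R\,mQ\log(R+1))$ for matroids.*

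The existence of a simultaneous minimizer is known; see [6]. The pigeonhole step below is a form of the level-selection arguments in [8, 12].

*Proof.* The bound on the number of steps and the inequalities (2) hold for every positive integer $N$.

**Rounding the weights.** For $t=0,\dots,N$, let $q_t(e)=\lfloor p(e)+t\varepsilon\rfloor$, and let $\mu_t$ be the minimum $q_t$-weight of a base. Since $q_N=q_0+1$, these integers satisfy

$$\mu_0\le\mu_1\le\dots\le\mu_N=\mu_0+R.$$

As $N>R$, some $t<N$ has $\mu_t=\mu_{t+1}$. Fix this $t$ and put $q=q_t$. Since $x$ is integral and $0\le t\varepsilon<1$, (2) gives

$$x-1\le q\le x.\tag{4}$$

Let $v_i(e)=\lfloor w_i(e)+t\varepsilon\rfloor$. This is a nondecreasing function of $w_i(e)$, so $B_i$ has minimum $v_i$-weight by Lemma 2(a). By (2), $q_t\le v_i\le q_{t+1}$. Therefore

$$q(B_i)\le v_i(B_i)\le\mu_{t+1}=\mu_t.$$

So every $B_i$ has minimum weight for the same function $q$.

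**Optimality.** Let $\varphi$ be convex, so that $g(k)=\varphi(k+1)-\varphi(k)$ is nondecreasing. Put $\pi(e)=g(q(e))$.

By Lemma 2(a), $G(q)$ has minimum $\pi$-weight. Since $q(B_i)=q(G(q))$, the same lemma shows that $B_i$ and $G(q)$ have the same sorted list of $q$-weights. Hence $B_i$ also has minimum $\pi$-weight.

By (4), $g(x(e)-1)\le\pi(e)\le g(x(e))$. For any bases $A_1,\dots,A_r$ with load vector $y$, convexity now gives

$$\sum_e\bigl(\varphi(y(e))-\varphi(x(e))\bigr)\ge\sum_e\pi(e)\bigl(y(e)-x(e)\bigr)=\sum_i\bigl(\pi(A_i)-\pi(B_i)\bigr)\ge0.$$

The choice $\varphi(k)=k(k-1)/2$ shows that the output maximizes $d_{\rm sum}$.

**Implementation.** With $N=R+1$ there are $O(r^2Rm)$ steps. Store the weights as the integers $Nw_i(e)$, and keep each $B_i$ sorted in its scanning order. Lower the weights of each element in the cyclic order $1,\dots,r,1,\dots$, so that one pointer locates a largest weight.

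Also keep the loads and a doubly linked list of the elements that satisfy the loop condition. A step changes these data for at most two elements. Initialization takes one greedy run and $O(rm)$ further time.

Suppose $w_i(e)$ is lowered. By Lemma 2(b), the new base lies in $B_i+e$. Deleting rejected elements does not affect a greedy run, so it suffices to scan $B_i+e$. We put this set in the new order in $O(R)$ time.

If $e\in B_i$, the base is unchanged. Otherwise exactly one element is rejected, namely the last element of the shortest dependent prefix of $B_i+e$. Binary search, as in [17], finds it with $O(\log(R+1))$ queries. In a graph, it is the last-scanned edge on the unique cycle of $B_i+e$, which can be found in $O(n)$ time. Multiplying by the number of steps gives the stated bounds. ∎
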